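\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\diam}{\mathrm{diam}}

\title{A short proof of no $C^1$-recurrence on negatively monotone symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sugimoto's theorem on the absence of $C^1$-recurrence on closed negatively monotone symplectic manifolds, both for Hamiltonian diffeomorphisms and for symplectomorphisms. We close up the trajectories of an isotopy by short geodesics and estimate the area and the index of the cylinder swept out by a single curve. Neither the flux conjecture nor any other result on the flux group is needed.
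\end{abstract}

\section{Introduction}
Polterovich \cite{P} discovered that, on a closed symplectic manifold with $\pi_2=0$, high iterates of a non-trivial Hamiltonian diffeomorphism stay away from the identity in the $C^1$-topology. The reason is that such a map has two fixed points of different action, and the difference grows linearly under iteration (see also \cite[Section 3]{GG2}).

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. We write $\Symp_0(M,\omega)$ for the group of time-one maps of symplectic isotopies starting at $\Id$, and $\Ham(M,\omega)$ for the subgroup of Hamiltonian diffeomorphisms. We say that $M$ is negatively monotone if, for some $\kappa<0$,
\begin{equation*}
c_1(B)=\kappa\,\omega(B)\qquad\text{for all } B\in\pi_2(M).
\end{equation*}
Both sides may vanish identically. Such a manifold has no non-trivial Hamiltonian circle action, by work of Ono \cite{O1,O2}, and no Hamiltonian torsion, by a theorem of Atallah and Shelukhin \cite{AS}. Sugimoto \cite{Su} strengthened these results to Theorem \ref{main} below. For recent progress on the analogous question for the Hofer and spectral metrics, see \cite{AlS}.

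The proof in \cite{Su} completes the isotopy from $\Id$ to $\phi^k$ to a loop of \emph{Hamiltonian diffeomorphisms} by adding a $C^1$-small path. The existence of this path is deduced from Ono's solution of the flux conjecture \cite{O3}, which rests on Floer--Novikov theory. One then studies how the loop acts on capped orbits. The case of $\Symp_0(M,\omega)$ uses in addition Atallah's vanishing theorem for the flux group \cite{A}.

We observe that a loop of \emph{smooth maps}, obtained by moving each point back along a short geodesic, is enough. All the steps just listed are then replaced by an elementary computation on one cylinder. The result is an inequality for each fixed $k$, so we may perturb the Hamiltonian to a non-degenerate one, and the analysis of limits of capped orbits in \cite{Su} is not needed either. From Floer theory we use only three standard properties of the spectral invariant of the fundamental class. They hold on every closed symplectic manifold and are also used in \cite{Su}.

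Several ideas come from earlier work. The two orbits that we iterate (Lemma \ref{two}) are those chosen in \cite{Su}, where indices are also compared along a cylinder, in the case of Hamiltonian loops. Playing action against index under recapping is the method of Ginzburg and G\"urel \cite{GG1}. The expression of an action difference as the area between a curve and its image is from \cite{P}. Loops of maps appear in the work of Lalonde, McDuff and Polterovich on flux \cite{LMP}. Proposition \ref{torus} adapts an argument known for loops of symplectomorphisms \cite{M,LMP,A}.

\begin{Thm}[Sugimoto \cite{Su}]\label{main}
Suppose that $(M,\omega)$ is closed and negatively monotone.
\begin{enumerate}
\item The identity has a $C^1$-open neighborhood $\mathcal U\subset\Ham(M,\omega)$ such that every $\phi\in\Ham(M,\omega)\setminus\{\Id\}$ satisfies $\phi^k\notin\mathcal U$ for all sufficiently large $k$.
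\item If $\chi(M)\neq0$ or the center of $\pi_1(M)$ is finite, the identity has a $C^1$-open neighborhood $\mathcal V\subset\Symp_0(M,\omega)$ such that every $\psi\in\Symp_0(M,\omega)\setminus\{\Id\}$ satisfies $\psi^k\notin\mathcal V$ for all sufficiently large $k$.
\end{enumerate}
\end{Thm}

Sections 2 and 3 state the standard results that we quote. The proof is in Section 4.

\section{Flux homomorphism and loops of maps}
The two classical facts in this section are used only for part (2). A symplectic isotopy $\{\psi^t\}_{0\le t\le1}$ with $\psi^0=\Id$ and generating vector field $X_t$ has flux
\begin{equation*}
\Flux(\{\psi^t\})=\int_0^1[\iota_{X_t}\omega]\,dt\in H^1(M;\mathbb R).
\end{equation*}
\begin{itemize}
\item[(F)] If the flux is zero, then $\psi^1$ is Hamiltonian (Banyaga \cite{B}; see \cite[Section 10.2]{MS}).
\item[(G)] If $\chi(M)\neq0$ and $\{f_t\}$ is a loop of continuous maps $M\to M$ based at $\Id$, then each loop $t\mapsto f_t(p)$ is contractible (Gottlieb \cite[Theorem IV.1]{G}).
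\end{itemize}

\section{Spectral invariant and mean index}
Our signs are those of \cite{GG1,Su}. For $H\in C^\infty(S^1\times M)$, where $S^1=\mathbb R/\mathbb Z$, define $X_H$ by $\iota_{X_H}\omega=-dH_t$. Its flow is $\phi_H^t$, and $\phi_H=\phi_H^1$. We call $H$ non-degenerate if $1$ is not an eigenvalue of $d\phi_H$ at any fixed point. Such Hamiltonians are $C^\infty$-dense.

A capped orbit $z=[v,x]$ is a $1$-periodic orbit $x$ of $X_H$ together with a disc $v$ bounding it. Its action is
\begin{equation*}
A_H(z)=-\int v^*\omega+\int_0^1H_t(x(t))\,dt .
\end{equation*}

Let $\zeta:\Sp(2n)\to U(1)$ be the map of Salamon and Zehnder \cite[Section 3]{SZ}. It is continuous, invariant under conjugation, and equal to the complex determinant on $U(n)$. By conjugation invariance, it is defined on the automorphisms of any symplectic vector space. A symplectic trivialization of $v^*TM$ turns $(d\phi_H^t)_{x(0)}$ into a path $\Phi(t)\in\Sp(2n)$. Write
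\begin{equation*}
\zeta(\Phi(t))=e^{-i\pi\theta(t)},\qquad \theta\ \text{continuous},\quad\theta(0)=0 .
\end{equation*}
The mean index of $z$ is $\mu(z)=\theta(1)$. This definition does not require non-degeneracy. If $H$ is non-degenerate, the Conley--Zehnder index satisfies $|\mu_{CZ}(z)-\mu(z)|\le n$.

Attaching a sphere $B\in\pi_2(M)$ to the disc gives
\begin{equation}\label{recap}
A_H(z\sharp B)=A_H(z)-\omega(B),\qquad \mu(z\sharp B)=\mu(z)-2c_1(B).
\end{equation}
The Hamiltonian $H^{(k)}(t,p)=kH(kt,p)$ generates $(\phi_H)^k$, and the $k$-fold iterate $z^{(k)}$ of $z$ satisfies
\begin{equation}\label{iter}
A_{H^{(k)}}(z^{(k)})=kA_H(z),\qquad \mu(z^{(k)})=k\mu(z).
\end{equation}
For these facts see \cite{SZ} and \cite[Section 2]{GG1}.

Let $c(H)$ be the spectral invariant of the fundamental class in Floer homology over $\mathbb Q$ \cite{Sc,Oh1}. Put\footnote{One often uses $-H(t,\phi_H^t(p))$ in place of $\overline H$. The two Hamiltonians have the same mean value, and their flows are homotopic with fixed endpoints, so their spectral invariants agree.}
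\begin{equation*}
\overline H(t,p)=-H(-t,p),\qquad \rho(H)=c(H)+c(\overline H).
\end{equation*}
We use the following properties.
\begin{itemize}
\item[(S1)] $c(H)$ is continuous in $H$ for the $C^0$-norm \cite{Oh1}.
\item[(S2)] If $H$ is non-degenerate, then $c(H)=A_H(z)$ for some capped orbit $z$ with $\mu_{CZ}(z)=n$ (\cite{Oh1}; see \cite[Section 3.1]{GG1}).
\item[(S3)] If $\phi_H\ne\Id$, then $\rho(H)>0$ \cite{Oh2,U}.
\end{itemize}

\begin{Lem}\label{two}
A non-degenerate $H$ has capped orbits $z,w$ with
\begin{equation*}
\mu(w)\le0\le\mu(z),\qquad A_H(z)-A_H(w)=\rho(H).
\end{equation*}
\end{Lem}
\begin{proof}
Let $z$ be given by (S2) for $H$. Let $w$ be the time reversal of the capped orbit given by (S2) for $\overline H$. Time reversal changes the signs of the action and the index, so $A_H(w)=-c(\overline H)$ and $\mu_{CZ}(w)=-n$. Now use $|\mu_{CZ}-\mu|\le n$.
\end{proof}

\section{Proof of the main theorem}
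We begin by defining the neighborhoods. Fix an $\omega$-compatible Riemannian metric, a number $r>0$ smaller than its injectivity radius, and a connection on $TM$ preserving $\omega$. Put $\|f\|=\max_p d(p,f(p))$. For a symplectomorphism $f$ with $\|f\|<r$, let
\begin{equation*}
L_f(p)\in\Sp(T_pM)
\end{equation*}
be $df_p$ followed by parallel transport along the shortest geodesic from $f(p)$ to $p$. Define
\begin{equation*}
\mathcal V=\big\{f\in\Symp_0(M,\omega)\ \big|\ \|f\|<r,\ |df_p|<2,\ \zeta(L_f(p))\ne-1\ \ \forall p\in M\big\}
\end{equation*}
and $\mathcal U=\mathcal V\cap\Ham(M,\omega)$. These sets are $C^1$-open and contain $\Id$.

Let $\{f_t\}_{0\le t\le 1}$ be any symplectic isotopy, however long, from $\Id$ to a map $f\in\mathcal V$, and let $X_t$ be its vector field. We \emph{close it up} as follows. For $1\le t\le2$, let $f_t(p)$ run at constant speed along the shortest geodesic from $f(p)$ to $p$. Then $\{f_t\}_{0\le t\le2}$ is a loop of smooth maps based at $\Id$, and the fixed points of $f$ do not move for $1\le t\le2$.

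The added maps need not be symplectic. However, they are covered by a continuous family of linear symplectic isomorphisms
\begin{equation*}
D_t(p):T_pM\longrightarrow T_{f_t(p)}M,\qquad D_0(p)=\Id,\quad D_2(p)=L_f(p).
\end{equation*}
Here $D_t(p)=(df_t)_p$ for $t\le1$, and for $t\ge1$ we continue by parallel transport along the geodesic.

A smooth curve $\gamma:[0,1]\to M$, of length $\ell(\gamma)$, sweeps out a cylinder
\begin{equation*}
u_\gamma:[0,1]\times\mathbb R/2\mathbb Z\longrightarrow M,\qquad u_\gamma(s,t)=f_t(\gamma(s)),
\end{equation*}
which we orient by $ds\wedge dt$.

\begin{Lem}\label{area}
There is a constant $C$, depending only on the metric and on $r$, such that
\begin{equation*}
\Big|\int u_\gamma^*\omega+\int_0^1\Big(\int_{f_t\circ\gamma}\iota_{X_t}\omega\Big)dt\Big|\le C\,\ell(\gamma)\,\|f\|.
\end{equation*}
\end{Lem}
\begin{proof}
For $t\le1$ we have $\omega(\partial_su_\gamma,\partial_tu_\gamma)=-(\iota_{X_t}\omega)(\partial_su_\gamma)$. So the sum on the left is the symplectic area of the part $1\le t\le2$. On this part $|\partial_tu_\gamma|\le\|f\|$. Also $|\partial_su_\gamma|\le C|\dot\gamma(s)|$, because $|df|<2$ and the shortest geodesic depends smoothly on its endpoints in the compact set $\{d\le r\}\subset M\times M$.
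\end{proof}

The next proposition moves a capping from one orbit to another along this cylinder.

\begin{Prop}\label{move}
Let $G\in C^\infty(S^1\times M)$ satisfy $\phi_G\in\mathcal U$, and let $w=[v,y]$ be a capped orbit of $G$. Then every $1$-periodic orbit $x$ of $G$ has a capping $z'=[v',x]$ such that
\begin{equation*}
|A_G(z')-A_G(w)|\le C\,\diam(M)\,\|\phi_G\|,\qquad|\mu(z')-\mu(w)|<2 .
\end{equation*}
\end{Prop}
\begin{proof}
Put $f=\phi_G$ and close up the isotopy $f_t=\phi_G^t$. Let $\gamma$ be a shortest geodesic from $y(0)$ to $x(0)$. Both endpoints are fixed by $f$, so $u_\gamma$ is constant on each of the boundary arcs $\{0\}\times[1,2]$ and $\{1\}\times[1,2]$. Collapsing each arc to a point gives a cylinder from $y$ to $x$. Let $v'$ be the disc obtained by attaching it to $v$. Then
\begin{equation*}
A_G(z')-A_G(w)=-\int u_\gamma^*\omega+\int_0^1\big(G_t(x(t))-G_t(y(t))\big)dt .
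\end{equation*}
Since $\iota_{X_t}\omega=-dG_t$, Lemma \ref{area} gives the first inequality.

Choose a symplectic trivialization of $TM$ over the disc $v'$. It restricts to one over $v$, and it turns $D_t(\gamma(s))$ into a continuous map $\Phi:[0,1]\times[0,2]\to\Sp(2n)$ with $\Phi(s,0)=\Id$. Write
\begin{equation*}
\zeta(\Phi(s,t))=e^{-i\pi\theta(s,t)},\qquad\theta\ \text{continuous},\quad\theta(s,0)=0 .
\end{equation*}
For $s=0$ and $s=1$, the path $\Phi(s,\cdot)$ is the linearized flow along $y$ and $x$ respectively on $[0,1]$, and is constant on $[1,2]$. Hence
\begin{equation*}
\theta(0,2)=\mu(w),\qquad\theta(1,2)=\mu(z').
\end{equation*}
The frames at $(s,0)$ and $(s,2)$ coincide, so $\zeta(\Phi(s,2))=\zeta(L_f(\gamma(s)))\ne-1$. Thus the continuous function $\theta(\cdot,2)$ never takes an odd integer value. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
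We claim that, for every $H$ and every $k\ge1$,
\begin{equation}\label{key}
(\phi_H)^k\in\mathcal U\quad\Longrightarrow\quad k\,\rho(H)\le C\,\diam(M)\,\|(\phi_H)^k\| .
\end{equation}
Fix $k$. In the $C^\infty$-topology, the hypothesis is an open condition on $H$, and both sides of the inequality are continuous in $H$ by (S1). So we may assume that $H$ is non-degenerate.

Take $z,w$ from Lemma \ref{two}. Apply Proposition \ref{move} to $G=H^{(k)}$, the capped orbit $w^{(k)}$, and the orbit underlying $z^{(k)}$. The resulting capped orbit is $z'=z^{(k)}\sharp B$ for some $B\in\pi_2(M)$. By \eqref{recap} and \eqref{iter}, the two inequalities of the proposition give
\begin{gather*}
k\,\rho(H)-\omega(B)\le C\,\diam(M)\,\|(\phi_H)^k\|,\\
2c_1(B)>k\big(\mu(z)-\mu(w)\big)-2\ge-2 .
\end{gather*}
As $c_1(B)$ is an integer, the second line shows that $c_1(B)\ge0$. Negative monotonicity gives $\omega(B)\le0$, and the first line proves \eqref{key}.

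If $\phi=\phi_H\neq\Id$, then $\rho(H)>0$ by (S3). By \eqref{key}, $\phi^k\notin\mathcal U$ as soon as $k>Cr\,\diam(M)/\rho(H)$.
\end{proof}

\begin{Rem}
If $(\phi_H)^k=\Id$, the right side of the inequality in \eqref{key} is zero, so $\phi_H=\Id$. Thus the argument also reproves the negatively monotone case of the no-torsion theorem of \cite{AS}.
\end{Rem}

For part (2) we use the same cylinder with a closed curve $\gamma$, so that $u_\gamma$ becomes a torus.

\begin{Prop}\label{torus}
Let $M$ be as in Theorem \ref{main} (2). Close up any symplectic isotopy from $\Id$ to a map $f\in\mathcal V$. Then $\int u_\gamma^*\omega=0$ for every smooth loop $\gamma$.
\end{Prop}
\begin{proof}
The isomorphisms $D_t$ extend a symplectic trivialization of $\gamma^*TM$ over $S^1\times[0,2]$. The bundle $u_\gamma^*TM$ over the torus is recovered by gluing the two ends with the loop of matrices $L_f(\gamma(s))$. Up to sign, its first Chern number is therefore the degree of $s\mapsto\zeta(L_f(\gamma(s)))$. This map misses $-1$, so $c_1([u_\gamma])=0$.

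Let $p=\gamma(0)$, and let $\alpha\in\pi_1(M,p)$ be the class of $t\mapsto f_t(p)$. For every loop $\beta$ at $p$, the torus $u_\beta$ shows that $\alpha$ commutes with $[\beta]$. So $\alpha$ is central, and it is trivial if $\chi(M)\neq0$, by (G). Under either hypothesis, $\alpha^m=1$ for some $m\ge1$.

Take the $m$-fold cover of the torus in the $t$-direction and cut it along the circle $s=0$, whose image in $M$ is contractible. Fill the two boundary circles with the same disc, with opposite orientations. The result is a sphere in the homology class $m[u_\gamma]$. Hence $\kappa m\int u_\gamma^*\omega=m\,c_1([u_\gamma])=0$, and $\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $\psi$ is Hamiltonian, part (1) applies, because $\mathcal U=\mathcal V\cap\Ham(M,\omega)$. Otherwise, choose a symplectic isotopy $\{\psi^t\}_{0\le t\le1}$ from $\Id$ to $\psi$ which is stationary near $t=0$ and $t=1$. By (F), its flux takes a value $a\ne0$ on some smooth loop $\gamma$. Extend the isotopy to all times by $\psi^{t+1}=\psi^t\circ\psi$.

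Suppose that $\psi^k\in\mathcal V$, and close up the isotopy $f_t=\psi^{kt}$. Its flux takes the value $ka$ on $\gamma$. Each loop $f_t\circ\gamma$ is homologous to $\gamma$, so the double integral in Lemma \ref{area} equals $ka$. The other term there vanishes by Proposition \ref{torus}. Therefore
\begin{equation*}
k\,|a|\le C\,\ell(\gamma)\,r .
\end{equation*}
So $\psi^k\notin\mathcal V$ for all $k>Cr\,\ell(\gamma)/|a|$.
\end{proof}

\end{document}
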